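# Sharp strong-coupling asymptotics for δ-interactions on periodic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Yoshitomi proved a two-term expansion, with remainder $O(\beta^{-1}\log\beta)$, for each band function of $-\Delta-\beta\delta_\Gamma$ on a periodic $C^4$ curve $\Gamma$. We show that the expansion holds precisely when the curvature is square integrable, and we find the exact order of the remainder. Under the original hypotheses this order is $\beta^{-2}$, and we compute its coefficient. For smooth curves we prove a complete expansion, and also a formula with error $O(\beta^{-2})$ that is uniform over all negative eigenvalues.

## 1. Introduction

Let $\Gamma:\mathbb R\to\mathbb R^2$ be a Lipschitz curve with $|\Gamma'|=1$ a.e., not a straight line. Assume that for some $L,\ell,c_0>0$,
$$\Gamma(s+L)=\Gamma(s)+(\ell,0),\qquad |\Gamma(s)-\Gamma(t)|\ge c_0|s-t|.\tag{1}$$
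The inequality is automatic for injective periodic $C^1$ curves.

For $\theta\in[-\pi,\pi]$, the Floquet fibre $H_{\beta,\theta}$ of $-\Delta-\beta\delta_\Gamma$ is defined by the form
$$\int_{(0,\ell)\times\mathbb R}|\nabla u|^2-\beta\int_0^L|u(\Gamma(s))|^2ds,\qquad u(x_1+\ell,x_2)=e^{i\theta}u(x_1,x_2).$$
Let $\lambda_n(\beta,\theta)$ be its $n$th negative eigenvalue, with $\lambda_n=0$ if there are fewer than $n$.

Let $L^2_\theta$ and $H^m_\theta$ be the spaces of functions on $\mathbb R$ with $f(s+L)=e^{i\theta}f(s)$. All norms are taken over one period. Put $P=-i\,d/ds$. If $\Gamma\in H^2_{\rm loc}$, let $\gamma$ be its signed curvature and put $V=\gamma^2/4$. Let $\mu_n(\theta)$ be the eigenvalues of $S=P^2-V$, defined as a form on $H^1_\theta$. We study
$$\mathcal R_n(\beta,\theta)=\lambda_n(\beta,\theta)+\tfrac14\beta^2-\mu_n(\theta).$$

### Previous results

Exner and Yoshitomi [1] proved that $\mathcal R_n=O(\beta^{-1}\log\beta)$ for fixed $n$, uniformly in $\theta$. They assumed $\gamma\in C^2$ and a further condition on the period cell. The same remainder was obtained for loops [2], open arcs [3] and surfaces with $C^2$ boundary [4]. Cusps [5] and corners [6] change the leading term.

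To my knowledge the remainder for regular curves has not been improved; it is the one quoted in the recent papers [6, 7]. Exner and Pankrashkin [3] state its optimality for loops and arcs as an open question. They note that separation of variables gives $O(\beta^{-2})$ for a circle.

### New results

For $\Gamma\in H^2_{\rm loc}$ define
$$\omega(h)=\sup_{|y|\le h}\|\Gamma''(\cdot+y)-\Gamma''\|_{L^2(0,L)}.$$
Then $\omega(h)\to0$ as $h\to0$, and $\omega(h)=O(h)$ if $\gamma\in H^1_{\rm loc}$.

**Theorem 1 (order of the remainder).**

(a) Let $\Gamma\in H^2_{\rm loc}$. For each $n$ and all large $\beta$,
$$\sup_\theta|\mathcal R_n(\beta,\theta)|\le C_n\,\omega(1/\beta)^2 .$$
In particular, $\mathcal R_n=O(\beta^{-2})$ if $\gamma\in H^1_{\rm loc}$.

(b) Let $\Gamma\in H^2_{\rm loc}$ and $\gamma\notin H^1_{\rm loc}$. If $0<|\theta|<\pi$, or if $\theta=0$ and $n=1$, then $\mathcal R_n\ge c_{n,\theta}\,\omega(1/\beta)^2$ for large $\beta$, with $c_{n,\theta}>0$.

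(c) If $\Gamma\notin H^2_{\rm loc}$, then $\lambda_1(\beta,\theta)+\beta^2/4\to-\infty$ for every $\theta$.

**Theorem 2 (further terms).** Fix $\theta$. Let $\mu=\mu_n=\dots=\mu_{n+d-1}$ have multiplicity $d$ and eigenspace $\mathcal E$, and let $j$ run over $n,\dots,n+d-1$.

(a) If $\gamma\in H^1_{\rm loc}$, the numbers $\beta^2\mathcal R_j$ converge to the eigenvalues of the following form on $\mathcal E$:
$$\int_0^L\Big\{3\gamma^2\big(|\phi'|^2+\mu|\phi|^2\big)+\big(\tfrac12\gamma'^2-\tfrac34\gamma^4\big)|\phi|^2\Big\}ds.\tag{2}$$
These limits are positive for large $n$, so the order $\beta^{-2}$ is optimal for every such curve.

(b) If $\gamma$ is piecewise Lipschitz, with jumps $J_i$ at finitely many points $s_i\in[0,L)$, the numbers $\beta\mathcal R_j$ converge to the eigenvalues of the form $\frac{8}{15\pi}\sum_iJ_i^2|\phi(s_i)|^2$ on $\mathcal E$.

(c) If $\gamma\in C^\infty$, each $\mathcal R_j$ has a complete asymptotic expansion in powers of $\beta^{-2}$.

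Order the numbers $p\in(\theta+2\pi\mathbb Z)/L$ so that $|p_1|\le|p_2|\le\cdots$, and put $\langle\gamma^2\rangle=L^{-1}\int_0^L\gamma^2$.

**Theorem 3 (the whole negative spectrum).** Let $\gamma\in C^\infty$. There are $C,\beta_0$ such that for all $\beta\ge\beta_0$, all $\theta$, and **all** $n$ with $\lambda_n(\beta,\theta)<0$,
$$\Big|\lambda_n+\frac{\beta^2}4-\mu_n-\langle\gamma^2\rangle\Big(\frac{6\mu_n}{\beta^2}-\frac{20\mu_n^2}{\beta^4}\Big)\Big|\le\frac C{\beta^2}.$$
Moreover, $\lambda_n<0$ if and only if $\beta>\beta_n(\theta)$, where $\beta_n(\theta)=2|p_n|+O(n^{-3})$ uniformly in $\theta$.

In particular, the two-term formula of [1] has error $o(1)$ precisely in the range $n=o(\beta)$.

Instead of the bracketing used in [1], we compare the Birman–Schwinger operator [8] with that of a straight line, an idea from Exner and Ichinose [9]. The conjugation in Section 5 is a parameter-dependent version of the normal form method for pseudodifferential operators on a circle [10].

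**Notation.** We write $A[f]=(Af,f)$, $e_p=L^{-1/2}e^{ips}$, and $\hat v_\zeta=L^{-1}\int_0^Lve^{-i\zeta s}ds$ for $\zeta\in2\pi\mathbb Z/L$. Estimates are uniform in $\theta$ unless $\theta$ has been fixed.

## 2. An exact reduction to the curve

Put $k_j(x)=\frac1{2\pi}(|x|/2)^jK_j(|x|)$, where $K_j$ is the Macdonald function. The standard recurrences, asymptotics and Mellin transform of $K_j$ give
$$\partial_\delta^j\,k_0(x\sqrt{1-\delta})=(1-\delta)^{-j}k_j(x\sqrt{1-\delta}),\tag{3}$$
$$0<k_j\le Ce^{-|x|/2},\qquad|(x\partial_x)^lk_j|\le C|x|e^{-|x|/2}\qquad(j,l\ge1),\tag{4}$$
$$\int_0^\infty\! x^2k_1=\frac38,\quad\int_0^\infty\! x^3k_1=\frac4\pi,\quad\int_0^\infty\! x^4k_1=\frac{45}8,\quad\int_0^\infty\! x^4k_2=\frac{315}{16}.\tag{5}$$

For $\kappa>0$, define on $L^2_\theta$
$$Q_\kappa f(s)=\int_{\mathbb R}k_0\big(\kappa|\Gamma(s)-\Gamma(t)|\big)f(t)\,dt.$$
This operator is compact by (1). Give the form domain of $H_{\beta,\theta}$ the norm $(\|\nabla u\|^2+\kappa^2\|u\|^2)^{1/2}$, and let $\mathcal Ju=u\circ\Gamma$. Then $Q_\kappa=\mathcal J\mathcal J^*$, while the form of $H_{\beta,\theta}+\kappa^2$ is represented by $1-\beta\mathcal J^*\mathcal J$. Writing $q_1(\kappa)\ge q_2(\kappa)\ge\cdots$ for the eigenvalues of $Q_\kappa$, we obtain the Birman–Schwinger principle
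$$\operatorname{sign}(\lambda_n+\kappa^2)=\operatorname{sign}(1-\beta q_n(\kappa)).\tag{6}$$

Define $\delta(s,t)\in[0,1-c_0^2]$ by $|\Gamma(s)-\Gamma(t)|^2=(1-\delta)(s-t)^2$. Since $|\Gamma'|=1$,
$$\delta(s,s+r)=\frac12\iint_{[0,1]^2}|\Gamma'(s+ru)-\Gamma'(s+rv)|^2du\,dv.\tag{7}$$

Put $h=1/\kappa$, $\Omega_\xi=(\kappa^2+\xi^2)^{1/2}$ and $\Omega=(\kappa^2+P^2)^{1/2}$. The Fourier transform of $r\mapsto k_0(\kappa r)$ is $1/(2\Omega_\xi)$. Hence
$$W:=4\kappa^3\big(Q_\kappa-\tfrac12\Omega^{-1}\big)$$
has kernel $w=4\kappa^3[k_0(x\sqrt{1-\delta})-k_0(x)]$, where $x=\kappa|s-t|$. By (3) and (4),
$$w=4\kappa^3k_1(x)\delta+w_2,\qquad0\le w_2=2\kappa^3k_2(x)\delta^2+O(\kappa^3\delta^3e^{-cx}).\tag{8}$$

Now set
$$b=\beta/2,\qquad E=b^2-\kappa^2,\qquad M=\Big(\frac{b\,\Omega(\Omega+b)}{2\kappa^3}\Big)^{1/2}.$$
The Fourier multiplier $M$ is an isomorphism $H^1_\theta\to L^2_\theta$. Direct calculation gives
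$$\frac{2\kappa^3}b(1-\beta Q_\kappa)[Mf]=T[f]-E\|f\|^2,\qquad T[f]:=\|f'\|^2-W[Mf].$$
Since $W$ is compact, $T$ is closed and semibounded on $H^1_\theta$, with discrete spectrum $t_1\le t_2\le\cdots$. By (6),
$$\operatorname{sign}(\lambda_n+b^2-E)=\operatorname{sign}(t_n-E).\tag{9}$$

Until Section 5, $E$ stays bounded and $\beta\to\infty$, so $h\sim2/\beta$. Considering $|hp|\le1$ and $|hp|\ge1$ separately, we see that the symbol of $M$ satisfies
$$|M(p)-1|\le\frac{Ch^2(1+p^2)}{|1+ihp|}.\tag{10}$$
For fixed $p$, we have $M(p)=1+\frac38h^2(E+p^2)+O(h^4)$.

**Proof of Theorem 1(c).** By (7), Parseval's identity and monotone convergence,
$$r^{-2}\int_0^L\delta(s,s+r)\,ds\ge c\sum_\zeta|\widehat{\Gamma'}_\zeta|^2\min(r^{-2},\zeta^2)\to\infty\qquad(r\to0).$$
Let $p=\theta/L$. Then $\cos pr\ge\frac12$ for $|r|\le L/3$, and $w$ is exponentially small for larger $|r|$. So (8) gives
$$W[e_p]\ge c\kappa^3\int_h^{2h}\!\!\int_0^L\delta(s,s+r)\,ds\,dr-o(1)\to\infty.$$
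Thus $t_1\to-\infty$ for each fixed $E$. By (9), $\lambda_1+b^2<E$ for large $\beta$. ∎

## 3. Estimates for square-integrable curvature

Assume $\Gamma\in H^2_{\rm loc}$ and $h\le1$, and abbreviate $\omega=\omega(h)$. Subadditivity gives $\omega(xh)\le(1+x)\omega$ for $x>0$. Since $\Gamma''$ is not constant, it follows that $\omega\ge ch$.

The periodic function $a\mapsto\int_a^{a+h}V$ has mean $O(h)$. Its total variation over a period is $\|V(\cdot+h)-V\|_{L^1}\le C\omega$. Hence, for every interval $I$,
$$\int_IV\le C(1+|I|/h)\,\omega.\tag{11}$$

Let $G(u,v)=\min(u,v)-uv\ge0$. Writing the difference in (7) as an integral gives
$$\delta(s,s+r)=r^2\iint_{[0,1]^2}G(u,v)\,\Gamma''(s+ru)\cdot\Gamma''(s+rv)\,du\,dv.$$
By polarization, $\delta=\delta_0-\delta_1$, where
$$\delta_0=2r^2\int_0^1u(1-u)V(s+ru)\,du,$$
$$\delta_1=\frac{r^2}2\iint G(u,v)\,|\Gamma''(s+ru)-\Gamma''(s+rv)|^2du\,dv.$$
Accordingly,
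$$W=W_0-W_1+W_2,$$
where $W_i$ has the nonnegative symmetric kernel $w_i$, with $w_i=4\kappa^3k_1(x)\delta_i$ for $i=0,1$.

A change of variables shows that $W_0$ is an averaged version of $V$:
$$(W_0f,g)=\int_0^LV(a)\int f(a+hx)\overline{g(a+hy)}\,d\nu(x,y)\,da,\tag{12}$$
$$d\nu=8\,\frac{|xy|}{|x-y|}\,k_1(x-y)\,\mathbf 1_{xy<0}\,dx\,dy.$$
The measure $\nu$ has exponential tails. Substituting $(x,y)=\pm(uz,-(1-u)z)$ and using (5), we find that it has mass one and mean zero, and that
$$\int x^2d\nu=\int y^2d\nu=\frac92,\qquad\int xy\,d\nu=-3.\tag{13}$$

Put $\rho(s)=\int_{\mathbb R}w(s,t)\,dt$, and define $\rho_i$ similarly from $w_i$.

**Lemma 4.** We have
$$\|\rho\|_{L^1}\le C,\qquad\|\rho\|_{L^\infty}\le C\omega/h,\qquad\|\rho_1\|_{L^1}\asymp\omega^2,\qquad\|\rho_2\|_{L^1}\le Ch\omega.$$
Also $\int_0^L\int_{\mathbb R}|s-t|\,w_1\,dt\,ds\le Ch\omega^2$.

*Proof.* Let $r=hx>0$. From $\delta\le\delta_0$ and (11),
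$$\int_0^L\delta(s,s+r)\,ds\le Ch^2x^2,\qquad\delta(s,s+r)\le\frac r2\int_s^{s+r}V\le Ch\omega\,x(1+x).$$
Inserting these in (8) gives the bounds on $\rho$ and $\rho_2$. Next,
$$cr^2\omega(r)^2\le\int_0^L\delta_1(s,s+r)\,ds\le Cr^2\omega(r)^2.$$
The upper bound is immediate. The lower bound follows from Parseval's identity and the inequality $\iint G\,(1-\cos\zeta r(u-v))\ge c\min(1,\zeta^2r^2)$. Using $\omega(r)\le(1+x)\omega$ gives both upper bounds for $w_1$. Restricting to $h\le r\le2h$ gives the lower bound. ∎

Let $Y=T-S$, a form on $H^1_\theta$. With $g=(M-1)f$,
$$Y[f]=(V-W_0)[f]+W_1[f]-W_2[f]-2\operatorname{Re}(Wf,g)-W[g].\tag{14}$$

**Lemma 5.**

(i) For $f\in H^1_\theta$, $\;|Y[f]|\le C\big((h\omega)^{1/2}+\omega^2\big)\|f\|_{H^1}^2$.

(ii) If $\phi$ is a unit vector in the span of the first $m$ eigenfunctions of $S$, then $|Y[\phi]-W_1[\phi]|\le C_mh\omega$.

*Proof.* The Cauchy–Schwarz inequality and Lemma 4 give
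$$|(Wf,g)|\le C(\omega/h)^{1/2}\|f\|_{L^\infty}\|g\|,\qquad|W[g]|\le C(\omega/h)\|g\|^2.\tag{15}$$
Also $|W_i[f]|\le\|\rho_i\|_{L^1}\|f\|^2_{L^\infty}$.

(i) By (10), $\|g\|\le Ch\|f\|_{H^1}$. This bounds every term of (14) except the first. For that term, put $N(s)=\int_{|a-s|\le h|x|}V(a)\,da$. By (11),
$$\|N\|^2\le\|N\|_{L^1}\|N\|_{L^\infty}\le Ch\omega(1+|x|)^2.$$
Therefore
$$\int_0^LV(a)|f(a+hx)-f(a)|\,da\le\int_0^L|f'|N\le C(h\omega)^{1/2}(1+|x|)\|f'\|.$$
Inserting this in (12) gives $|(V-W_0)[f]|\le C(h\omega)^{1/2}\|f\|^2_{H^1}$.

(ii) The eigenvalue equation gives $|\phi|+|\phi'|\le C$ and $|\phi''|\le C(1+V)$. By (11),
$$|\phi(a+hx)-\phi(a)-hx\phi'(a)|\le Ch\omega(1+|x|)^2.$$
Since $\nu$ has mean zero, $(V-W_0)[\phi]=O(h\omega)$.

By (10), $\|(M-1)\phi\|\le Ch^2\|F\|$, where
$$F=(1+ihP)^{-1}(\phi-\phi'')=\int_0^\infty e^{-x}(\phi-\phi'')(\cdot-hx)\,dx.$$
Here $\|F\|_{L^1}\le C$, and $\|F\|_{L^\infty}\le C\omega/h$ by (11). So $\|(M-1)\phi\|\le Ch^2(\omega/h)^{1/2}$. By (15) and Lemma 4, the last three terms of (14) are $O(h\omega)$. ∎

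Fix $n$. By Lemma 5(i) and min–max, $t_n\to\mu_n$ uniformly in $\theta$ and in bounded $E$. Apply (9) with $E=\mu_n\pm\varepsilon$ to get $\lambda_n+b^2\to\mu_n$. We may therefore **take $E=\lambda_n+b^2$**, and (9) then gives $E=t_n$.

**Lemma 6.** Let $I\subset\{1,\dots,n+1\}$ be a set of consecutive indices containing $n$. Suppose that $\{\mu_j\}_{j\in I}$ has distance at least $d_0>0$ from the other eigenvalues of $S$. Let $\mathcal E$ be the corresponding spectral subspace, and let $\tilde t_j$, $j\in I$, be the ordered eigenvalues of $T|_{\mathcal E}$. Put
$$\eta=\sup\{|Y(\phi,f)|:\ \phi\in\mathcal E,\ \|\phi\|=\|f\|_{H^1}=1\}.$$
Then, for large $\beta$,
$$\lambda_n+b^2=\tilde t_n+O(\eta^2),\qquad\eta^2\le C(h\omega+\omega^4).$$

*Proof.* The bound on $\eta$ follows from Lemma 5(i). The rest is the usual Schur complement argument.

Let $|z-\mu_n|\le d_0/2$ and $\mathcal F=H^1_\theta\cap\mathcal E^\perp$. The form $S-z$ defines an isomorphism $\mathcal F\to\mathcal F^*$ with uniformly bounded inverse, and it has $\min I-1$ negative directions. By Lemma 5(i) and continuity, the same holds for $S+uY-z$, $0\le u\le1$, when $h$ is small.

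Completing the square shows that $T-z$ is congruent to
$$(T-z)|_{\mathcal F}\oplus\big((T-z)|_{\mathcal E}+O(\eta^2)\big).$$
Counting negative directions at $z=\tilde t_n\pm C\eta^2$ gives $|t_n-\tilde t_n|\le C\eta^2$. ∎

## 4. Proofs for a fixed band

**Proof of Theorem 1(a).** The $\mu_j(\theta)$ are continuous in $\theta$ and have multiplicity at most two. So there is $d_0>0$ with $\mu_{j+2}-\mu_j\ge2d_0$ for all $j\le n$ and all $\theta$. Lemma 6 therefore applies with one of the sets $\{n\}$, $\{n-1,n\}$, $\{n,n+1\}$.

By Lemmas 4 and 5(ii), $Y|_{\mathcal E}=O(\omega^2+h\omega)$. Hence $\mathcal R_n=O(\omega^2+h\omega+\omega^4)=O(\omega^2)$. Finally, $\omega(h)\asymp\omega(1/\beta)$. ∎

**Proof of Theorem 1(b).** In the stated cases $\mu_n$ is simple and its normalized eigenfunction $\phi$ has no zeros. For the periodic ground state this is standard. For $0<|\theta|<\pi$, the solutions $\phi$ and $\bar\phi$ have different Floquet multipliers, so their Wronskian is nonzero, which gives both claims.

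Thus $\operatorname{Re}\phi(s)\overline{\phi(t)}\ge c-C|s-t|$, and Lemma 4 gives $W_1[\phi]\ge c'\omega^2$ for small $h$. By Lemmas 5 and 6,
$$\mathcal R_n=W_1[\phi]+O(h\omega+\omega^4).$$
Since $\Gamma''\notin H^1_{\rm loc}$, we have $\omega(h)/h\to\infty$. So the error is $o(\omega^2)$. ∎

The next two proofs use the identity
$$W_1[\phi]=8h^{-2}\int_0^\infty k_1(x)\int_0^L\delta_1(s,s+hx)\operatorname{Re}\big(\phi(s+hx)\overline{\phi(s)}\big)\,ds\,dx.\tag{16}$$
In both we apply Lemma 6 to the eigenspace $\mathcal E$, with $j$ in place of $n$. Then $E=\lambda_j+b^2\to\mu$.

**Proof of Theorem 2(a).** Here $\omega\asymp h$, $V\in H^1_{\rm loc}$ and $\|W\|\le C$, and each $\phi\in\mathcal E$ is $C^2$. By (10) and dominated convergence,
$$h^{-2}(M-1)\phi\to\tfrac38(\mu+P^2)\phi=\tfrac38(2\mu+V)\phi\quad\text{in }L^2.\tag{17}$$

We first show that $\eta=o(h)$. By (12),
$$W_0\phi=\int V(\cdot-hy)\,\phi(\cdot+h(x-y))\,d\nu=V\phi+o(h)\quad\text{in }L^2,$$
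because translations of $H^1$ functions are differentiable in $L^2$ and $\nu$ has mean zero.

Since $\Gamma''$ is $\frac12$-Hölder, $\delta_1\le C|r|^3$. Thus $\|\rho_1\|_{L^\infty}\le Ch$, and Lemma 4 gives $\|W_1\phi\|\le C\|\rho_1\|\le Ch^{3/2}$. Since $\delta\le Cr^2$, we also have $\|W_2\|\le Ch^2$. Together with (17), this gives $WM\phi=V\phi+o(h)$. Consequently
$$Y(\phi,f)=(V\phi,(1-M)f)+(V\phi-WM\phi,Mf)=o(h)\|f\|_{H^1},$$
where the first term is at most $Ch^2\|V\phi\|_{H^1}\|f\|_{H^1}$ by (10).

By Lemma 6, it remains to compute $\lim h^{-2}Y[\phi]$ from (14). We have $\iint G\,(u-v)^2=1/180$ and $|\Gamma'''|^2=\gamma'^2+\gamma^4$. So, as $r\to0$,
$$r^{-4}\delta_1(\cdot,\cdot+r)\to\frac{\gamma'^2+\gamma^4}{360}\ \text{ in }L^1,\qquad r^{-2}\delta(\cdot,\cdot+r)\to\frac{\gamma^2}{12}\ \text{ uniformly}.$$
Both families are bounded in these norms for all $r>0$. Dominated convergence, with (5), (8), (12), (13), (16) and (17), gives
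$$\begin{aligned}
h^{-2}(V-W_0)[\phi]&\to\int V\big(3|\phi'|^2+\tfrac92(\mu+V)|\phi|^2\big),\\
h^{-2}W_1[\phi]&\to\tfrac18\int(\gamma'^2+\gamma^4)|\phi|^2,\\
h^{-2}W_2[\phi]&\to\tfrac{35}{64}\int\gamma^4|\phi|^2,\\
2h^{-2}\operatorname{Re}(W\phi,(M-1)\phi)&\to\tfrac34\int V(2\mu+V)|\phi|^2.
\end{aligned}$$
The last term of (14) is $O(h^4)$. Combining these limits with the signs in (14) gives one quarter of (2). Since $\beta^2h^2\to4$, the convergence follows.

For positivity, let $\|\phi\|=1$, $\mu>0$ and $F=|\phi'|^2+\mu|\phi|^2$. Then $|F'|\le\mu^{-1/2}VF$ and $\int_0^LF=2\mu+O(1)$. As $\mu\to\infty$, it follows that $F\sim2\mu/L$ uniformly and that $\phi$ stays bounded. So (2) equals $6\langle\gamma^2\rangle\mu\,(1+o(1))$. ∎

**Proof of Theorem 2(b).** Now $\omega^2\le Ch$, so the errors in Lemmas 5(ii) and 6 are $O(h^{3/2})$.

Let $r>0$ be small. If $[s,s+r]$ contains no jump, then $\delta_1=O(r^4)$. If it contains $s_i=s+ar$, then
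$$\delta_1=\tfrac14J_i^2r^2a^2(1-a)^2+O(r^3).$$
Thus the measures $r^{-3}\delta_1(s,s+r)\,ds$ on $\mathbb R/L\mathbb Z$ converge weakly to point masses $J_i^2/120$ at the $s_i$. Their total masses are bounded for all $r>0$. By (16) and (5),
$$h^{-1}W_1[\phi]\to\frac4{15\pi}\sum_iJ_i^2|\phi(s_i)|^2.$$
Since $\beta h\to2$, Lemma 6 completes the proof. ∎

## 5. The whole negative spectrum

Assume $\gamma\in C^\infty$. Put $\bar V=\langle\gamma^2\rangle/4$ and $\psi(x)=6x-5x^2$. In this section $\kappa$ is a free parameter, and constants are independent of $\kappa$, $\theta$ and $n$.

**Proposition 7.** There are $\kappa_0,n_0$ such that, whenever $\kappa\ge\kappa_0$ or $n\ge n_0$, the number $z=\kappa^2+\mu_n$ satisfies $z\ge\max(1,|\mu_n|)$ and
$$(2q_n(\kappa))^{-2}=z+\bar V\psi(\mu_n/z)+O(1/z).\tag{18}$$

For an operator $A$ write $A_{pp'}=(Ae_{p'},e_p)$, and put $\zeta=p-p'$ and $\xi=(p+p')/2$. For smooth periodic $v$, let $\operatorname{Op}(v,a)$ be the operator with entries $\hat v_\zeta\,a(\xi)$.

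Say that a family $A$ belongs to $\Psi^m$ if for every $N$ there are $C_N,\kappa_N\ge1$ such that
$$|A_{pp'}|\le C_N(1+|\zeta|)^{-N}\Omega_\xi^m\qquad(\kappa\ge\kappa_N).$$
Say that $a$ has order $m$ if $|a^{(j)}(\xi)|\le C_j\Omega_\xi^{m-j}$ for all $j$. Using $\Omega_{\xi+y}\le(1+|y|)\Omega_\xi$ for $\kappa\ge1$, we have three rules.

1. $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$ and $\kappa\Psi^m\subset\Psi^{m+1}$. By Schur's test, a self-adjoint $A\in\Psi^m$ satisfies $\pm A\le C\Omega^m$ for large $\kappa$.

2. If $A\in\Psi^{-1}$, then $(1-A)^{-1}$ and $e^{uA}$, $|u|\le1$, lie in $\Psi^0$. Indeed, for large $\kappa$ their series converge in the submultiplicative norm $\sum_\zeta(1+|\zeta|)^N\sup_{p-p'=\zeta}|A_{pp'}|$.

3. If $a_1,a_2$ have orders $m_1,m_2$, then
$$\operatorname{Op}(v_1,a_1)\operatorname{Op}(v_2,a_2)-\operatorname{Op}(v_1v_2,a_1a_2)\in\Psi^{m_1+m_2-1}.$$
To see this, apply the mean value theorem to the entries $\sum_{\zeta_1+\zeta_2=\zeta}\hat v_{1,\zeta_1}\hat v_{2,\zeta_2}a_1(\xi+\zeta_2/2)a_2(\xi-\zeta_1/2)$ of the product. In particular, the commutator of the two factors lies in $\Psi^{m_1+m_2-1}$.

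We prove the proposition in three steps.

### Step 1: the matrix of $Q_\kappa$

We claim, with bounds valid for all $\kappa\ge1$, that
$$2Q_\kappa=\Omega^{-1}+\operatorname{Op}(V,g)+\Psi^{-5},\qquad g(\xi)=\frac{\kappa^2(\kappa^2-4\xi^2)}{2\Omega_\xi^7}=\frac{1-\psi(\xi^2/\Omega_\xi^2)}{2\Omega_\xi^3}.\tag{19}$$

An operator with periodic kernel $D$ has entries
$$L^{-1}\int_0^L\!\!\int_{\mathbb R}D(s+\tfrac r2,s-\tfrac r2)\,e^{-i\zeta s-i\xi r}\,dr\,ds.$$
The function $\delta(s+\frac r2,s-\frac r2)$ is smooth and even in $r$. It equals $V(s)r^2/3+r^4\tilde\delta(s,r)$, and $\delta$, $\delta/r^2$ and $\tilde\delta$ are bounded with all their derivatives. By (3), the kernel of $2Q_\kappa-\Omega^{-1}$ is
$$\tfrac23V(s)r^2k_1(\kappa r)+2r^4\tilde\delta\,k_1(\kappa r)+2\delta^2\int_0^1\frac{1-u}{(1-u\delta)^2}\,k_2(\kappa r\sqrt{1-u\delta})\,du.$$
The Fourier transform of $k_1(\kappa r)=-\frac12\kappa\partial_\kappa k_0(\kappa r)$ is $\kappa^2/(4\Omega_\xi^3)$. Applying $-\partial_\xi^2$ shows that the first term gives $\operatorname{Op}(V,g)$.

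The other terms have the form $r^4F$, up to the integration in $u$. Here $F=A\,k_j(\kappa rB)$ with $j\in\{1,2\}$, the functions $A(s,r)$ and $B(s,r)$ are bounded with all their derivatives, and $B\ge c_0$. By (4), for $r\ne0$ and $l\ge1$,
$$|\partial_s^NF|\le Ce^{-c\kappa|r|},\qquad|r^{l-1}\partial_r^l\partial_s^NF|\le C\kappa e^{-c\kappa|r|}.$$
So $r^4\partial_s^NF$ has $L^1(dr)$ norm $O(\kappa^{-5})$, and its first four $r$-derivatives are continuous at $r=0$. Its fifth $r$-derivative is a combination of the terms $r^{l-1}\partial_r^l\partial_s^NF$ with $1\le l\le5$, and so has $L^1(dr)$ norm $O(1)$.

Integration by parts now bounds the entries by $C_N(1+|\zeta|)^{-N}\min(\kappa^{-5},|\xi|^{-5})$. This proves (19).

### Step 2: large $\kappa$

Let $Z=\kappa^2+S=\Omega^2-V$. The resolvent expansion and rules 1 and 2 give
$$Z^{-1}=\Omega^{-2}+\Omega^{-2}V\Omega^{-2}+\Psi^{-6}=\Omega^{-2}+\operatorname{Op}(V,\Omega_\xi^{-4})+\Psi^{-6}.$$
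The second equality is Taylor's formula, since $\Omega_{\xi+\zeta/2}^{-2}\Omega_{\xi-\zeta/2}^{-2}$ is even in $\zeta$. Replace $\kappa^2$ by $\kappa^2+u^2$ and apply $\frac2\pi\int_0^\infty du$ to each entry. This gives
$$Z^{-1/2}=\Omega^{-1}+\operatorname{Op}(V,\tfrac12\Omega_\xi^{-3})+\Psi^{-5}.$$
Taking powers,
$$Z^{-j/2}-\Omega^{-j}\in\Psi^{-j-2}\qquad(j\ge1).\tag{20}$$
With $a(\xi)=\frac12\Omega_\xi^{-3}\psi(\xi^2/\Omega_\xi^2)$, formula (19) becomes
$$2Q_\kappa=Z^{-1/2}-\operatorname{Op}(V,a)+\Psi^{-5}.$$

We remove the oscillating part of $\operatorname{Op}(V,a)$ by conjugation. Let $X=\operatorname{Op}(v,\chi)$, where
$$\hat v_0=0,\qquad\hat v_\zeta=-\frac{\hat V_\zeta}{2\zeta},\qquad\chi(\xi)=\frac{\psi(\xi^2/\Omega_\xi^2)}\xi=\frac{6\xi}{\Omega_\xi^2}-\frac{5\xi^3}{\Omega_\xi^4}.$$
Then $X$ is skew-adjoint and $\chi$ has order $-1$. Taylor's formula gives
$$\Omega_p^{-1}-\Omega_{p'}^{-1}=-\zeta\xi\Omega_\xi^{-3}+O\big((1+|\zeta|)^7\Omega_\xi^{-4}\big).$$
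Together with (19) and rule 3, this yields
$$[2Q_\kappa,X]=\operatorname{Op}(V-\bar V,a)+\Psi^{-5},\qquad[[2Q_\kappa,X],X]\in\Psi^{-5}.$$
Expanding $u\mapsto e^{-uX}2Q_\kappa e^{uX}$ to first order with integral remainder, we get
$$e^{-X}2Q_\kappa e^X=Z^{-1/2}-\bar Va(P)+\Psi^{-5}.$$

Now $2a(P)=\Omega^{-3}+4\kappa^2\Omega^{-5}-5\kappa^4\Omega^{-7}$. By (20), we may replace $\Omega^2$ by $Z$ in this expression modulo $\Psi^{-5}$. Also by (20), $\Omega^{-5}\le2Z^{-5/2}$ for large $\kappa$. Rule 1 therefore gives
$$F_-(Z)\le e^{-X}2Q_\kappa e^X\le F_+(Z),\qquad F_\pm(z)=z^{-1/2}-\tfrac12\bar Vz^{-3/2}\psi(1-\kappa^2/z)\pm Cz^{-5/2}.$$
For large $\kappa$, both $F_\pm$ are positive and decreasing on $[\kappa^2/2,\infty)$, which contains the spectrum of $Z$. By min–max, $F_-(z)\le2q_n\le F_+(z)$ at $z=\kappa^2+\mu_n$. This proves (18) for all $n$ and all $\kappa\ge\kappa_0$.

### Step 3: $0<\kappa\le\kappa_0$

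By (19) and Schur's test, $\pm(2Q_\kappa-\Omega^{-1})\le C_*\kappa^2\Omega^{-5}$ for $\kappa\ge1$. Enlarge $\kappa_0$ so that $\kappa_0^2\ge\max(1,8C_*)$, and then fix it.

For $\kappa\le\kappa_0$ put $t=1-\kappa^2/\kappa_0^2$ and
$$\tilde Q=(1+t)Q_{\kappa_0}-tQ_{\sqrt2\kappa_0},\qquad a_0(p)=\frac{1+t}{\sqrt{p^2+\kappa_0^2}}-\frac t{\sqrt{p^2+2\kappa_0^2}}.$$
Then
$$\pm\big(2\tilde Q-a_0(P)\big)\le\tfrac12\kappa_0^4(P^2+\kappa_0^2)^{-5/2}.\tag{21}$$

Let $v_{\sigma,\tau}=e^{i(\sigma\Gamma_1+\tau\Gamma_2)}$. The Fourier representation of the free fibre resolvent gives
$$Q_\kappa[f]=\frac1{2\pi\ell}\sum_{\sigma\in(\theta+2\pi\mathbb Z)/\ell}\int_{\mathbb R}\frac{|(f,v_{\sigma,\tau})|^2}{y+\kappa^2}\,d\tau,\qquad y=\sigma^2+\tau^2.$$
So $Q_\kappa-\tilde Q$ has the same representation, with $(y+\kappa^2)^{-1}$ replaced by
$$m(y)=\frac{t(1+t)\kappa_0^4}{(y+\kappa^2)(y+\kappa_0^2)(y+2\kappa_0^2)}\ge0.$$

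Off the segment $\{\sigma=\theta/\ell,\ |\tau|\le1\}$ we have $m\le C(1+y)^{-3}$. This region contributes at most $C\|f\|^2_{H^{-5/2}}$, by the dual of the trace theorem $H^3\to H^{5/2}(\Gamma)$.

On the segment, expand $|(f,v_{\theta/\ell,\tau})|^2$ at $\tau=0$. The linear term integrates to zero because $m$ is even in $\tau$. The remainder is $O(\tau^2\|f\|^2_{H^{-5/2}})$, and $\tau^2m\le C$. Thus, with $v_*=v_{\theta/\ell,0}$ and some $\alpha=\alpha(\kappa,\theta)\ge0$ that need not be bounded,
$$0\le2(Q_\kappa-\tilde Q)[f]\le\alpha|(f,v_*)|^2+C\|f\|^2_{H^{-5/2}}.$$
Combining this with (21),
$$a_-(P)\le2Q_\kappa\le a_+(P)+\alpha(\cdot,v_*)v_*,\qquad a_\pm=a_0\pm C_\pm(p^2+\kappa_0^2)^{-5/2},\tag{22}$$
where $C_-=\kappa_0^4/2$. Uniformly in $\kappa\le\kappa_0$, these functions have the following properties:

- $a_-(p)\ge\frac12(p^2+\kappa_0^2)^{-1/2}$ for all $p$;
- for large $|p|$, both decrease in $|p|$ and equal $(\kappa^2+p^2)^{-1/2}+O(|p|^{-5})$.

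Hence $2q_n\ge a_-(p_n)$ for large $n$.

For the upper bound, note that $\|v_*\|^2=L$ and that $v_*$ is bounded in every Sobolev norm. So $|(v_*,e_{p_{j_0}})|\ge c$ for some $j_0\le C$. For $n>j_0$, impose the $n-1$ conditions
$$f\perp v_*,\qquad f\perp e_{p_j}\quad(j<n,\ j\ne j_0).$$
The rapid decay of the Fourier coefficients of $v_*$ then forces $|(f,e_{p_{j_0}})|\le Cn^{-3}\|f\|$. By (22) and min–max, $2q_n\le a_+(p_n)+Cn^{-6}$ for large $n$. Therefore
$$(2q_n(\kappa))^{-2}=\kappa^2+p_n^2+O(n^{-2})\qquad(0<\kappa\le\kappa_0,\ n\ge n_0).\tag{23}$$

In this range $z\asymp n^2$ and $\psi(\mu_n/z)=1+O(n^{-2})$. Comparing (23) with Step 2 at $\kappa=\kappa_0$ gives $p_n^2=\mu_n+\bar V+O(n^{-2})$. So (23) implies (18), and Proposition 7 is proved. ∎

**Proof of Theorem 3.** Let $\lambda_n=-\kappa^2<0$. By (6), $2q_n(\kappa)=1/b$. If $\kappa\le\kappa_0$ and $n<n_0$, then (22) gives $q_n\ge c$, which is impossible for large $\beta$. So (18) applies:
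$$b^2=z+\bar V\psi(\mu_n/z)+O(1/z).$$
It follows that $z=b^2+O(1)$, and hence $\mu_n/z=\mu_n/b^2+O(b^{-2})$. Therefore
$$\lambda_n=\mu_n-z=-b^2+\mu_n+\bar V\psi(\mu_n/b^2)+O(b^{-2}),$$
which is the stated formula.

The function $q_n$ is nonincreasing in $\kappa$. So (6) shows that $\lambda_n<0$ exactly when $\beta>\beta_n:=1/q_n(0+)$. By (23), $\beta_n=2|p_n|+O(n^{-3})$. ∎

## 6. The complete expansion

**Proof of Theorem 2(c).** For smooth quasi-periodic $f$,
$$2\kappa Q_\kappa f(s)=2\int_{\mathbb R}k_0\big(x\sqrt{1-\delta(s,s+r)}\big)f(s+r)\Big|_{r=hx}dx.$$
Expand the integrand in $r$ at fixed $x$. By (3) and (4), its $r$-derivatives are $O(k_0(x)+e^{-c|x|})$. Its Taylor coefficients are even in $x$, so odd powers of $h$ drop out on integration. Hence
$$A(h):=2\kappa^2(1-2\kappa Q_\kappa)=2\kappa^2(1-\kappa\Omega^{-1})-W$$
satisfies $A(h)f\sim\sum_{i\ge0}h^{2i}A_if$ in $L^2$. The $A_i$ are differential operators with smooth periodic coefficients, and $A_0=S$ because $Wf\to Vf$. By (18), each eigenvalue $\alpha_l(h)=2\kappa^2(1-2\kappa q_l)$ of $A(h)$ tends to $\mu_l$.

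Let $\Phi_0:\mathbb C^d\to\mathcal E$ be unitary. For $m\ge1$, solve recursively
$$(S-\mu)\Phi_m=\sum_{i=1}^m\big(\Phi_{m-i}B_i-A_i\Phi_{m-i}\big).$$
At each stage the $d\times d$ matrix $B_m$ is chosen to make the right side orthogonal to $\mathcal E$. The solutions $\Phi_m$ are smooth. For $\Phi=\sum_{m\le N}h^{2m}\Phi_m$ we obtain
$$A(h)\Phi=\Phi\Big(\mu+\sum_{m=1}^Nh^{2m}B_m\Big)+O(h^{2N+2}).$$

So $A(h)$ is block diagonal with respect to the range of $\Phi$, up to an operator of norm $O(h^{2N+2})$. It has exactly $d$ eigenvalues near $\mu$. These therefore agree, to that order, with the eigenvalues of
$$(\Phi^*\Phi)^{-1/2}\,\Phi^*A(h)\Phi\,(\Phi^*\Phi)^{-1/2}.$$
To the same order, this matrix is a Hermitian polynomial in $h^2$. The eigenvalues of an analytic Hermitian matrix family can be chosen analytic, by Rellich's theorem [11, Theorem II.6.1]. Their ordering is then constant for small $h^2>0$. Since $N$ is arbitrary, $\alpha_j(h)$ has a complete expansion in $h^2$.

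At $h^{-2}=-\lambda_j$, relation (6) reads $b^{-2}=h^2\big(1-\frac12h^2\alpha_j(h)\big)^2$. Inverting this asymptotic series gives the expansion of $\lambda_j+b^2$ in powers of $b^{-2}$. ∎

## 7. Closed curves

**Corollary 8.** Let $\Gamma$ be a loop of length $L$ satisfying the inequality in (1) for $|s-t|\le L/2$. Then Theorems 1 and 2 hold, with $\theta=0$, for the negative eigenvalues of $-\Delta-\beta\delta_\Gamma$ in $L^2(\mathbb R^2)$.

*Proof.* Relation (6) holds with the integral defining $Q_\kappa$ restricted to $|t-s|\le L/2$. Define $W_0$ and $W_1$ as before, and restrict $w_2$ to this region. Then $W-(W_0-W_1+W_2)$ has a kernel of size $O(\kappa^3e^{-c\kappa|s-t|})$ supported in $|s-t|\ge L/2$, so its norm is exponentially small.

Since $M:H^1\to L^2$ is uniformly bounded, this term does not affect the arguments of Sections 2–4. In Section 6 the truncation likewise changes the expansion by an exponentially small term. There, the convergence $\alpha_l(h)\to\mu_l$ follows from Theorem 1(a) and (6), applied with $\beta=1/q_l(\kappa)$. ∎

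This answers the question of [3] for loops: the remainder $O(\beta^{-1}\log\beta)$ is not optimal, and the optimal order is $\beta^{-2}$. Open arcs are not treated here.
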